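\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hel}{\mathrm{h}}
\newcommand{\hbin}{h_{\mathrm{bin}}}
\newcommand{\nB}{n^*_{\mathrm{B}}}
\newcommand{\nPF}{n^*_{\mathrm{PF}}}
\newcommand{\bpi}{\overline{\pi}}
\newcommand{\bl}{\overline{\lambda}}
\newcommand{\bx}{\overline{x}}

\title{A Short Proof of the Sample Complexity\\ of Simple Binary Hypothesis Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

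\begin{document}
\maketitle

\begin{abstract}
Pensia, Jog, and Loh determined, up to universal constants, how many samples are needed to test $p$ against $q$ with prior $(\pi,1-\pi)$ and Bayes error $\delta\le\pi/4$. Their answer has two forms, one using a Hellinger divergence of suitable order and one using mutual information. Kazemi, Pensia, and Jog later shortened the proof of the Hellinger form for $\delta\le\pi/16$. We give an elementary proof of the whole theorem from two observations: (i) replacing $q$ by a geometric mean of $p$ and $q$ makes the two error requirements equal, so that Le Cam's Cauchy--Schwarz argument applies; and (ii) the function $x^{1-\lambda}(1-x)^\lambda/(\lambda(1-\lambda))$ minus the binary entropy is concave. The second observation replaces the main technical lemma of the original proof and also gives its converse. No reduction to Bernoulli distributions, amplification argument, or Fano inequality is needed.
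\end{abstract}

\section{Introduction}

In simple binary hypothesis testing, we know two distributions $p$ and $q$, receive i.i.d.\ samples from one of them, and must say which. The \emph{type-I error} $a$ of a test is its probability of answering $q$ on samples from $p$. Its \emph{type-II error} $b$ is its probability of answering $p$ on samples from $q$.

\begin{definition}[Bayesian sample complexity]
For $\pi,\delta\in(0,1)$, let $\nB(p,q,\pi,\delta)$ be the least $n$ for which some test on $n$ samples has $\pi a+(1-\pi)b\le\delta$.
\end{definition}

\begin{definition}[Prior-free sample complexity]
For $\alpha,\beta\in(0,1)$, let $\nPF(p,q,\alpha,\beta)$ be the least $n$ for which some test on $n$ samples has $a\le\alpha$ and $b\le\beta$.
\end{definition}

Under the uniform prior, $\nB$ is of order $\log(1/\delta)/\hel^2(p,q)$, where $\hel^2$ is the Hellinger divergence~\cite{Bar02}. The proof takes a few lines. Under a skewed prior this formula can be wrong by an unbounded factor, and the correct one was found by Pensia, Jog, and Loh~\cite{PJL24}.

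Their proof is much longer. It treats three ranges of $\delta$ by different methods, and it rests on an inequality between mutual information and a Hellinger divergence that is verified through a case analysis. Kazemi, Pensia, and Jog~\cite{KPJ25} merged the three ranges when $\delta\le\pi/16$, but they rely on~\cite{PJL24} for the link to mutual information. This suggests the following question.

\begin{question}\label{q:main}
Does the full theorem, with its mutual information formula and its whole range $\delta\le\pi/4$, have a proof as elementary as the one for the uniform prior?
\end{question}

We show that it does. The argument occupies Sections~\ref{sec:prelim}--\ref{sec:proof} and uses only the inequalities of H\"older and Jensen and basic properties of mutual information.

\section{Our results}

Throughout, $p\ne q$ are distributions on a finite or countable set. Logarithms are natural, $\bx:=1-x$, and $\asymp$ means equality up to universal constant factors. For $\lambda\in(0,1)$, let
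\[
\cH_{1-\lambda}(p,q):=1-\sum_i p_i^{1-\lambda}q_i^{\lambda},
\qquad
\hel^2(p,q):=\cH_{1/2}(p,q).
\]
Let $\Theta$ equal $p$ with probability $\pi$ and $q$ otherwise. Given $\Theta$, the samples $X_1,X_2,\dots$ are i.i.d.\ with law $\Theta$. For $\pi\in(0,1/2]$, put
\[
\lambda_\pi:=\frac{\log 2}{2\log(1/\pi)}\in(0,1/2].
\]

\subsection{Sample complexity of Bayesian testing}

Our goal is the following theorem.

\begin{theorem}[{\cite[Theorem 2.1]{PJL24}}]\label{thm:main}
Suppose $\hel^2(p,q)\le1/8$, $\pi\in(0,1/2]$, and $\delta\in(0,\pi/4]$.
\begin{enumerate}
\item (Linear regime) If $\delta\ge\pi/100$, then
\[
\nB(p,q,\pi,\delta)\asymp\frac{\pi\log(1/\pi)}{I(\Theta;X_1)}\asymp\frac{1}{\cH_{1-\lambda_\pi}(p,q)}.
\]
\item (Sublinear regime) If $\pi^2\le\delta\le\pi/100$, then with $T=\lfloor\log(\pi/\delta)/\log8\rfloor$ and $\pi'=\pi^{1/T}$,
\[
\nB(p,q,\pi,\delta)\asymp\log(\pi/\delta)\cdot\nB(p,q,\pi',\pi'/4).
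\]
\item (Polynomial regime) If $\delta\le\pi^2$, then $\nB(p,q,\pi,\delta)\asymp\log(1/\delta)/\hel^2(p,q)$.
\end{enumerate}
\end{theorem}

It follows by substitution from two propositions, whose proofs are independent of each other. The first is a single formula for all three regimes. Up to constants, this formula is the one given in~\cite{KPJ25} for $\delta\le\pi/16$.

\begin{proposition}[One formula for all regimes]\label{prop:formula}
Under the assumptions of Theorem~\ref{thm:main}, set $\alpha=\delta/\pi$, $\beta=\delta/\bpi$, and $\lambda=\frac{\log(1/\alpha)}{2\log(1/\beta)}\in(0,1/2]$. Then
\[
\frac{\log(1/\alpha)}{20\,\cH_{1-\lambda}(p,q)}
\le\nPF(p,q,\alpha,\beta)
\le\nB(p,q,\pi,\delta)
\le\frac{2\log(1/\alpha)}{\cH_{1-\lambda}(p,q)}.
\]
\end{proposition}

The second is the main technical result of~\cite{PJL24}, together with its converse.

\begin{proposition}[Mutual information and Hellinger divergence]\label{prop:mi}
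For all $p\neq q$ and $\pi\in(0,1/2]$,
\[
\frac18\,\cH_{1-\lambda_\pi}(p,q)\le\frac{I(\Theta;X_1)}{\pi\log(1/\pi)}\le9\,\cH_{1-\lambda_\pi}(p,q).
\]
\end{proposition}

\subsection{Sample complexity of prior-free testing}

Every pair $0<\beta\le\alpha\le1/4$ occurs in Proposition~\ref{prop:formula}: take $\pi=\beta/(\alpha+\beta)$ and $\delta=\alpha\beta/(\alpha+\beta)$. So the proposition also contains the equivalence of the prior-free and Bayesian problems~\cite[Corollary 4.8]{PJL24}. The case $\alpha\le\beta$ follows by exchanging $p$ and $q$.

\section{Related work}

\paragraph{Earlier proofs.}
In the linear regime, \cite{PJL24} pairs Fano's inequality with the Chernoff bound. To show that the two bounds match, it reduces to Bernoulli distributions by the joint range theorem~\cite{HV11} and then estimates second derivatives in three cases. The sublinear regime is reduced to the linear one by amplifying success and error probabilities. The polynomial regime follows from the bounds of~\cite{Bar02}.

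The simplest earlier proof that we know is that of~\cite{KPJ25}. The idea of letting the order $\lambda$ depend on both $\pi$ and $\delta$, and then tensorizing a one-shot bound, comes from that paper. Its one-shot bound is proved by reducing to Bernoulli distributions, bounding the affinity along two line segments, and adding an extra symbol to the alphabet. For $\delta\le\pi/16$ it gives better constants than ours. It gives no information at $\pi=1/2$, $\delta=\pi/4$, and it does not address mutual information.

More recently, Kazemi and Jog~\cite{KJ26} proved a mixed Hellinger--Jensen--Shannon inequality, again through the joint range theorem. Bruno, Vandenbroucque, and Esposito~\cite{BVE26} obtained lower bounds on the sample complexity from R\'enyi divergences of order greater than one.

\paragraph{Sources of our tools.}
Lemma~\ref{lem:order} is a known comparison (see~\cite{Bar02,KPJ25}), which we reprove. Lemma~\ref{lem:test}(i) is the Chernoff bound~\cite{Che52,HR70}, and the Cauchy--Schwarz step in Lemma~\ref{lem:test}(ii) is Le Cam's~\cite{LeC73}. Measuring information by the expected decrease of a concave function of the posterior goes back to DeGroot~\cite{DeG62}. Bounds on conditional entropy by an affinity appear in Hellman and Raviv~\cite{HR70}, and comparing divergences through their generating functions is a standard method~\cite{SV16}. For $\pi=\lambda=1/2$, the concavity used in Lemma~\ref{lem:info} appears, with a better constant, in Richter, Ben-Ari, Talpir, and Schneidman~\cite{RBTS26}.

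Our contribution consists of the interpolation in Lemma~\ref{lem:test}(ii) and the use of one concave function to prove both halves of Proposition~\ref{prop:mi} for every prior.

\section{Preliminaries}\label{sec:prelim}

For distributions $P,Q$ on a countable set and $\lambda\in(0,1)$, define the \emph{affinity}
\[
\rho_\lambda(P,Q):=\sum P^{1-\lambda}Q^\lambda,
\]
where unindexed sums run over the sample space. We abbreviate $G(\lambda):=\cH_{1-\lambda}(p,q)$. The affinity factors over products, so
\begin{equation}\label{eq:tensor}
\rho_\lambda(p^{\otimes n},q^{\otimes n})=(1-G(\lambda))^n\le e^{-nG(\lambda)}.
\end{equation}

\begin{lemma}[Changing the order]\label{lem:order}
If $0<\lambda\le\mu\le1/2$, then $\frac{\lambda}{\mu}G(\mu)\le G(\lambda)\le2G(\mu)$. In particular, $0<G(\lambda)\le2\hel^2(p,q)$, and $\lambda\asymp\mu$ implies $G(\lambda)\asymp G(\mu)$.
\end{lemma}

\begin{proof}
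The formula $G(t)=1-\sum_{i:\,p_iq_i>0}p_i(q_i/p_i)^t$ defines a concave function on $[0,1]$ that is nonnegative at both endpoints. Hence $G(t)/t$ is nonincreasing and $G(t)/(1-t)$ is nondecreasing on $(0,1)$. The two inequalities follow, since $(1-\lambda)/(1-\mu)\le2$.
\end{proof}

\section{Testing: Proof of Proposition~\ref{prop:formula}}\label{sec:test}

We first consider a single observation from $P$ or $Q$. A test is a function $\phi$ with values in $[0,1]$, giving the probability of answering $Q$. Its errors are $a=\sum\phi P$ and $b=\sum(1-\phi)Q$. The order $\lambda$ below is chosen so that raising to the power $2\lambda$ turns the requirement $\beta$ into the requirement $\alpha$.

\begin{lemma}[Errors and affinity]\label{lem:test}
Let $0<\beta\le\alpha\le1/4$, define $\lambda\in(0,1/2]$ by $\beta^{2\lambda}=\alpha$, and write $\rho=\rho_\lambda(P,Q)$.
\begin{enumerate}
\item[(i)] If $\rho\le\alpha^{3/2}$, then some deterministic test has $a/\alpha+b/\beta\le1$.
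\item[(ii)] If some test has $a\le\alpha$ and $b\le\beta$, then $\rho\le\alpha^{1/10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The test that answers $Q$ exactly when $P/\alpha<Q/\beta$ has
\[
\frac a\alpha+\frac b\beta=\sum\min\Big(\frac P\alpha,\frac Q\beta\Big)
\le\frac{\rho}{\alpha^{1-\lambda}\beta^\lambda}\le\frac{\rho}{\alpha^{3/2}}\le1.
\]

(ii) Let $R=P^{1-2\lambda}Q^{2\lambda}$, with $R=Q$ if $\lambda=1/2$. Then $\rho=\sum\sqrt{PR}$. H\"older's inequality gives $\sum R\le1$ and
\[
\sum(1-\phi)R\le(1-a)^{1-2\lambda}\,b^{2\lambda}\le\beta^{2\lambda}=\alpha.
\]
So both errors of $\phi$ for the pair $(P,R)$ are at most $\alpha$, and
\[
m:=\sum\min(P,R)\le\sum\phi P+\sum(1-\phi)R\le2\alpha.
\]
Since $m(2-m)$ increases on $[0,1]$, the Cauchy--Schwarz inequality yields
\[
\rho^2\le\Big(\sum\min(P,R)\Big)\Big(\sum\max(P,R)\Big)\le m(2-m)\le4\alpha(1-\alpha).
\]
Finally, $4\alpha(1-\alpha)\le\alpha^{1/5}$. Indeed, $4\alpha^{4/5}(1-\alpha)$ increases on $(0,1/4]$, and its value at $1/4$ is $(243/256)^{1/5}<1$.
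\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
We have $\beta\le\alpha\le1/4$ and $\beta^{2\lambda}=\alpha$. The Bayesian requirement $\pi a+\bpi b\le\delta$ reads $a/\alpha+b/\beta\le1$. It implies $a\le\alpha$ and $b\le\beta$, which proves the middle inequality.

For the other two, write $G=G(\lambda)$ and note that $G\le1/4$ by Lemma~\ref{lem:order}. We apply Lemma~\ref{lem:test} to $P=p^{\otimes n}$ and $Q=q^{\otimes n}$, using~\eqref{eq:tensor}. Part (i) gives
\[
\nB\le\Big\lceil\frac{3\log(1/\alpha)}{2G}\Big\rceil\le\frac{2\log(1/\alpha)}{G},
\]
because $\log(1/\alpha)/G\ge2$. Part (ii) with $n=\nPF$ gives $e^{-2nG}\le(1-G)^n\le\alpha^{1/10}$, and so $n\ge\log(1/\alpha)/(20G)$.
\end{proof}

\section{Mutual information: Proof of Proposition~\ref{prop:mi}}\label{sec:mi}

Again we begin with a single observation. Both the conditional entropy and the affinity are averages of a function of the posterior, so it is enough to compare two functions on $[0,1]$. Let $\hbin(x)=-x\log x-\bx\log\bx$ denote the binary entropy.

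\begin{lemma}[Information and affinity]\label{lem:info}
Let $\pi,\lambda\in(0,1)$ and $K=\pi^{1-\lambda}\,\bpi^{\lambda}/(\lambda\bl)$. Suppose $Y$ has law $P$ given $\Theta=p$ and law $Q$ given $\Theta=q$. Then
\[
\hbin(\pi)\le I(\Theta;Y)+K\rho_\lambda(P,Q)\le K.
\]
\end{lemma}

\begin{proof}
Let $u(x)=x^{1-\lambda}\,\bx^{\lambda}$ and $F=u/(\lambda\bl)-\hbin$. On $(0,1)$,
\[
\frac{u''(x)}{u(x)}=\Big(\frac{\bl}{x}-\frac{\lambda}{\bx}\Big)^2-\frac{\bl}{x^2}-\frac{\lambda}{\bx^2}=-\frac{\lambda\bl}{(x\bx)^2},
\qquad
\hbin''(x)=-\frac1{x\bx}.
\]
Since $u(x)\ge x\bx$, we get
\[
F''(x)=\frac{x\bx-u(x)}{(x\bx)^2}\le0.
\]
Thus $F$ is concave. It is also continuous on $[0,1]$ and zero at both endpoints, so $F\ge0$.

Let $\eta=\pi P(Y)/(\pi P(Y)+\bpi Q(Y))$ be the posterior probability of $\Theta=p$. As $Y$ has law $\pi P+\bpi Q$,
\[
\E\,\eta=\pi,\qquad
\E\,u(\eta)=\sum(\pi P)^{1-\lambda}(\bpi Q)^\lambda=u(\pi)\rho_\lambda(P,Q),\qquad
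\E\,\hbin(\eta)=\hbin(\pi)-I(\Theta;Y).
\]
Nonnegativity and Jensen's inequality give $0\le\E F(\eta)\le F(\pi)$, that is,
\[
0\le K\rho_\lambda(P,Q)-\hbin(\pi)+I(\Theta;Y)\le K-\hbin(\pi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mi}]
Take $\lambda=\lambda_\pi$, and write $G=G(\lambda)$ and $L=\pi\log(1/\pi)$. Since $\pi^{-\lambda}=\sqrt2$ and $\bl\ge1/2$,
\[
K\le\frac{2\sqrt2\,\pi}{\lambda}=\frac{4\sqrt2}{\log2}\,L\le9L.
\]
The upper bound of Lemma~\ref{lem:info} with $Y=X_1$ gives $I(\Theta;X_1)\le KG\le9LG$.

For the converse, take $Y=(X_1,\dots,X_n)$ with $n=\lceil3/G\rceil\le4/G$. By the chain rule and conditional independence,
\[
I(\Theta;Y)=\sum_{k=1}^nI(\Theta;X_k\mid X_{<k})\le\sum_{k=1}^nI(\Theta,X_{<k};X_k)=nI(\Theta;X_1).
\]
The lower bound of Lemma~\ref{lem:info}, together with~\eqref{eq:tensor} and $\hbin(\pi)\ge L$, now gives
\[
nI(\Theta;X_1)\ge\hbin(\pi)-Ke^{-3}\ge(1-9e^{-3})L\ge L/2.
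\]
Hence $I(\Theta;X_1)\ge LG/8$.
\end{proof}

\begin{remark}
For all $\pi,\lambda\in(0,1/2]$, Lemma~\ref{lem:info} shows that $I(\Theta;X_1)\le(2\pi^{1-\lambda}/\lambda)\,\cH_{1-\lambda}(p,q)$. This implies the general form of the main technical lemma~\cite[Lemma 7.4]{PJL24}, where the factor is $32\pi^{1-2\lambda}/\lambda$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Since $\delta\le1/8$ and $\bpi\ge1/2$, we have $\log(\bpi/\delta)\asymp\log(1/\delta)$. Proposition~\ref{prop:formula} and Lemma~\ref{lem:order} therefore give
\begin{equation}\label{eq:master}
\nB(p,q,\pi,\delta)\asymp\frac{\log(\pi/\delta)}{G(\mu)}
\qquad\text{for any }\mu\in(0,1/2]\text{ with }\mu\asymp\frac{\log(\pi/\delta)}{\log(1/\delta)}.
\end{equation}
Each part of the theorem is a choice of $\mu$.

\paragraph{Linear regime.}
Here $\log(\pi/\delta)\asymp1$ and $\log(1/\delta)\asymp\log(1/\pi)$, so we may take $\mu=\lambda_\pi$. This gives $\nB(p,q,\pi,\delta)\asymp1/G(\lambda_\pi)$. By Proposition~\ref{prop:mi}, $1/G(\lambda_\pi)\asymp\pi\log(1/\pi)/I(\Theta;X_1)$.

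\paragraph{Sublinear regime.}
Here $1\le T\asymp\log(\pi/\delta)$ and $\log(1/\delta)\asymp\log(1/\pi)$. Also $T\le\log(1/\pi)/\log8$, so $\pi'\le1/8$. We may therefore take $\mu=\lambda_{\pi'}=\frac{T\log2}{2\log(1/\pi)}$. By the linear regime at prior $\pi'$, we have $1/G(\lambda_{\pi'})\asymp\nB(p,q,\pi',\pi'/4)$, and~\eqref{eq:master} becomes the claim.

\paragraph{Polynomial regime.}
Here $\frac12\log(1/\delta)\le\log(\pi/\delta)\le\log(1/\delta)$, so we may take $\mu=1/2$, for which $G(\mu)=\hel^2(p,q)$. \qed

\section{Discussion}

The proof separates two facts that were interleaved in~\cite{PJL24}. The sample complexity is governed by one affinity, whose order is set by the ratio of the logarithms of the two error requirements. The mutual information formula is a comparison of divergences that does not involve tests at all. Lemmas~\ref{lem:test} and~\ref{lem:info} hold on any measurable space once sums are replaced by integrals of densities, so discreteness is inessential. We have not optimized the constants, and we do not address the weak detection regime, in which $\delta/\pi$ tends to $1$.

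\end{document}
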